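\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}

\title{Combinatorial maps and the number of\\ Vassiliev invariants of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a subexponential factor, the dimension of the space spanned by combinatorial maps with $n$ edges modulo the four-term relation: it is the Bell number $B_n$. The same estimate holds for the number of independent Vassiliev invariants of order $n$ of links, when the number of components is unrestricted. For links with $k$ numbered components and $n/\log n\le k=o(n)$, the number of invariants is $k^ne^{o(n)}$. In both cases the growth rate is already attained by invariants of link homotopy. The upper bounds come from an encoding of diagrams by words. The lower bounds come from a Hilbert series inequality for a Lie algebra of grafting operators. As an application, we show that in this range of $k$ the weight systems of all reductive Lie algebras together span a superexponentially small part of the whole space.
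\end{abstract}

\section{Introduction}

Much of the interest in counting chord diagrams comes from knot theory. The Vassiliev invariants of order $n$ are dual to diagrams with $n$ chords modulo local relations, and a long-standing problem is to estimate how many diagrams survive these relations \cite{CD,Ng,Stoimenow,BR,Zagier}. Courtiel, Yeats and Zeilberger \cite{CYZ} showed that the enumeration of chord diagrams is closely tied to that of combinatorial maps of arbitrary genus. Maps also have a direct topological meaning: they are the chord diagrams of links \cite{LZ}. In this paper we solve the counting problem modulo relations for maps, up to a factor $e^{o(n)}$.

\subsection{Definitions}

Vector spaces are over $\mathbb C$ and logarithms are natural. A factor $e^{o(n)}$ may be smaller or larger than $1$.

\subsubsection{Chord diagrams and maps}

\begin{definition}[Chord diagrams]
A \emph{chord diagram} of size $n$ on $k$ circles consists of $k$ numbered oriented circles and $n$ disjoint pairs of points on them, called \emph{chords}. It is considered up to orientation-preserving homeomorphisms of the circles. A chord whose endpoints lie on the same circle is a \emph{loop}.
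\end{definition}

Shrinking each circle to a point gives a graph with a cyclic order around each vertex. If this graph is connected and the numbering is forgotten, we obtain an (unrooted) \emph{combinatorial map} with $n$ edges and $k$ vertices. There are $2^nn!\,n^{O(1)}$ maps with $n$ edges.

\begin{definition}[Four-term relation]
Fix all the endpoints of a diagram except one, say $p$, and fix a chord $c$ not containing $p$. For $i=1,2$, let $D_i^-$ and $D_i^+$ be the diagrams where $p$ is placed just before and just after the $i$th endpoint of $c$. The \emph{four-term relation} is
\[D_1^--D_1^++D_2^--D_2^+=0.\]
We write $\cA_n(k)$ for the span of the diagrams of size $n$ on $k$ circles modulo these relations, and $\cM_n$ for the span of the maps with $n$ edges modulo these relations.
\end{definition}

The four diagrams of a relation are either all connected or all disconnected, so $\cM_n$ is well defined.

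\subsubsection{Weight systems and Vassiliev invariants}

\begin{definition}[Weight systems]
A \emph{weight system} is a linear form on $\cA_n(k)$. It is a \emph{homotopy weight system} if it vanishes on every diagram with a loop. We denote by $a(n,k)$ and $h(n,k)$ the dimensions of these two spaces of linear forms.
\end{definition}

Let $v(n,k)$ be the dimension of the space of Vassiliev invariants of order at most $n$ of oriented links with $k$ numbered components, modulo those of order at most $n-1$. By Kontsevich's theorem \cite{Kontsevich,BN,CDM}, this quotient is isomorphic to the space of weight systems which vanish whenever some loop has consecutive endpoints. The isomorphism commutes with renumbering. Homotopy weight systems give invariants of \emph{link homotopy}, that is, invariants which do not change when a component crosses itself \cite{BNhom,MT}. In particular
\[h(n,k)\le v(n,k)\le a(n,k).\]
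We write $\bar h(n,k)\le\bar v(n,k)\le\bar a(n,k)$ for the dimensions of the $S_k$-invariant subspaces. Thus $\bar v(n,k)$ counts the invariants of links whose components are not numbered.

\subsection{The growth of the spaces of invariants}

Let $B_n$ be the number of partitions of a set with $n$ elements. Recall \cite{deBruijn} that
\begin{equation}\label{eq:bell}
B_n=\frac1e\sum_{w\ge0}\frac{w^n}{w!}=\Big(\frac{n}{e\log n}\Big)^ne^{o(n)}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{theo:bell}
Each of the three numbers
\[\dim\cM_n,\qquad \max_k\bar v(n,k),\qquad \max_k\bar h(n,k)\]
is equal to $B_n\,e^{o(n)}$.
\end{theorem}

There is a corresponding statement for a prescribed number of components.

\begin{theorem}\label{theo:ordered}
If $n/\log n\le k=o(n)$, then each of $a(n,k)$, $v(n,k)$ and $h(n,k)$ is equal to $k^ne^{o(n)}$.
\end{theorem}

To our knowledge, no matching bounds were known for the growth of the Vassiliev invariants of any class of closed links. Earlier work concentrated on knots. Chmutov and Duzhin \cite{CD} proved that $v(n,1)\le(n-1)!$. This was improved by Ng \cite{Ng}, Stoimenow \cite{Stoimenow}, and Bollob\'as and Riordan \cite{BR}, and Zagier \cite{Zagier} obtained $O\big(n!\sqrt n\,(6/\pi^2)^n\big)$. The best lower bound for primitive invariants, due to Dasbach \cite{Dasbach}, is $e^{c\sqrt n}$ for all $c<\pi\sqrt{2/3}$. Our upper bound covers every $k$, but our lower bound needs many components. \emph{We do not determine the growth for knots, or for any fixed $k$.}

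The role of link homotopy in these theorems may be unexpected. Mellor and Thurston \cite{MT} proved that, with at most five components, the only finite type invariants of link homotopy are polynomials in the linking numbers. They also proved that other ones exist with nine components or more, by a dimension count for the group action of Habegger and Lin \cite{HL}. Their argument is the closest predecessor of our lower bound, which counts invariants of the same kind of action degree by degree.

The linking numbers account for only $(k^2/n)^ne^{O(n)}$ of the invariants in Theorem~\ref{theo:ordered}. Our last result says that Lie algebras do no better.

\begin{theorem}\label{theo:lie}
There is a constant $C$ such that, for $n/\log n\le k=o(n)$, the weight systems on $\cA_n(k)$ given by all reductive Lie algebras, with all invariant metrics and all finite-dimensional representations, span a space of dimension at most $(Ck^2/n)^n$.
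\end{theorem}

These are the weight systems of quantum invariants. By Theorem~\ref{theo:ordered} they span a proportion at most $(O(k/n))^n$ of the whole space. The existence of weight systems not coming from semisimple Lie algebras is a theorem of Vogel \cite{Vogel}. The invariants contained in the Homfly and Kauffman polynomials of links were counted by Lieberum \cite{Lieberum}.

\subsection{Structure of the document}

Section~\ref{sec:operations} recalls the two standard descriptions of $\cA_n(k)$ by Jacobi diagrams and introduces grafting operators. Section~\ref{sec:upper} proves the upper bounds, by reducing diagrams to forests and forests to words. Section~\ref{sec:lower} constructs the invariants needed for the lower bounds, first with numbered components and then without. Section~\ref{sec:lie} proves Theorem~\ref{theo:lie}.

\section{Basic operations}\label{sec:operations}

\subsection{Operations on Jacobi diagrams}

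\begin{definition}[Jacobi diagrams]
A \emph{Jacobi diagram} is a graph with vertices of degree $3$ and vertices of degree $1$, called \emph{legs}. Each trivalent vertex carries a cyclic order, and each component contains a leg. The \emph{size} is half the number of vertices. The diagram is \emph{coloured} if each leg has a colour in $\{1,\dots,k\}$. It is \emph{attached} if its legs are placed at distinct points of $k$ numbered oriented circles.
\end{definition}

We use the three usual relations, with the signs of \cite{BN}.
\begin{itemize}
\item[AS.] Reversing the cyclic order at a vertex changes the sign.
\item[STU.] Exchanging two consecutive legs on a circle changes the diagram by a third one, in which the two legs meet at a new trivalent vertex, joined to the circle by a single leg.
\item[IHX.] The same identity holds when the circle is replaced by an oriented path of the graph, and the two legs by the edges branching off at two consecutive vertices of this path.
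\end{itemize}

Let $\cB_n(k)$ be the span of the coloured diagrams of size $n$, modulo AS and IHX. Let $\chi$ send a coloured diagram to the average of all ways of attaching its legs of colour $i$ to the $i$th circle.

\begin{definition}[Link relations]
Take a diagram whose legs are coloured, except for one special leg, and choose a colour $i$. For each leg of colour $i$, glue the special leg to the middle of the edge ending at that leg. A \emph{link relation} states that the sum of the resulting diagrams is zero.
\end{definition}

\begin{theorem}[Bar-Natan \cite{BN}; Bar-Natan, Garoufalidis, Rozansky and Thurston {\cite[Theorem 3]{BGRT}}]\label{theo:known}
The space $\cA_n(k)$ is naturally isomorphic to the span of the attached diagrams of size $n$ modulo STU, and AS and IHX hold in it. The map $\chi:\cB_n(k)\to\cA_n(k)$ is surjective, and its kernel is spanned by the link relations.
\end{theorem}

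\subsection{Operations on forests}

A \emph{forest} is a coloured Jacobi diagram without cycles. A tree of size $d$ has $d+1$ legs. Modulo AS and IHX, the trees with $d+1$ given distinct colours span a space of dimension $(d-1)!$.

Let $L$ be the free Lie algebra on $x_1,\dots,x_k$. We identify a Lie monomial of degree $d$ with a tree having one root and $d$ coloured legs.

\begin{definition}[Grafting operators]
For a colour $i$ and $\xi\in L$, the operator $D_{i,\xi}$ sends a forest to the sum of all ways of replacing one leg of colour $i$ by the rooted tree $[\xi,x_i]$.
\end{definition}

This operator preserves the number of trees. If $\xi$ is homogeneous of degree $d$, it increases the size by $d$.

\begin{example}
The operator $D_{1,x_3}$ sends the edge with colours $1,2$ to the tripod with colours $1,2,3$, up to sign. This reflects the fact that the triple linking number is only defined modulo the pairwise ones.
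\end{example}

\begin{lemma}\label{lem:commut}
The span of the operators $D_{i,\xi}$ is closed under commutators.
\end{lemma}

\begin{proof}
Any derivation $\delta$ of $L$ acts on forests, by summing over all ways of replacing a leg of colour $i$ by $\delta(x_i)$. Replacements at two different legs commute, so this is an action of the Lie algebra of derivations. The span in the statement comes from the derivations such that $\delta(x_i)=[\xi_i,x_i]$ for all $i$. If also $\delta'(x_i)=[\xi_i',x_i]$, then
\[[\delta,\delta'](x_i)=\big[\delta\xi_i'-\delta'\xi_i-[\xi_i,\xi_i'],\,x_i\big],\]
which has the same form.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{From diagrams to forests}

Relation IHX allows us to treat a cycle of a Jacobi diagram as one more circle. Rearranging the edges along a cycle is a familiar device (see for instance \cite{Ng,Kneissler}). Here we apply it to as many disjoint cycles as possible.

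Let $\cF_n(k;w)$ be the span, modulo AS and IHX, of the forests of size $n$ with $k+w$ colours in which each of the last $w$ colours occurs. A subscript denotes coinvariants under a group permuting the colours.

\begin{proposition}\label{prop:wheels}
We have
\[a(n,k)\le\sum_{w\ge0}\dim\cF_n(k;w)_{S_w},\qquad
\bar a(n,k)\le\sum_{w\ge0}\dim\cF_n(k;w)_{S_k\times S_w}.\]
\end{proposition}

\begin{proof}
Mark $w$ vertex-disjoint cycles in the graph of an attached diagram. We call these cycles and the $k$ circles the \emph{carriers}. If $\ell$ vertices lie on the carriers, the marked diagram has \emph{type} $(w,\ell)$. Say that $(w',\ell')$ is \emph{lower} than $(w,\ell)$ if $w'>w$, or if $w'=w$ and $\ell'<\ell$. There are finitely many types, and this total order defines an $S_k$-stable filtration of $\cA_n(k)$. Let $E_{w,\ell}$ be the graded piece spanned by the diagrams of type $(w,\ell)$ modulo those of lower type.

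Take a forest in $\cF_n(k;w)$ with $\ell$ legs. Attach its legs of colour $i\le k$ to the $i$th circle, in any order. For each remaining colour, attach its legs in any order to a new oriented cycle, which becomes part of the graph. We get a diagram of size $n$ and type $(w,\ell)$. If one of its components misses the circles, we replace it by zero.

Its class in $E_{w,\ell}$ does not depend on the chosen orders. Indeed, by STU on a circle or IHX on a cycle, exchanging two consecutive legs produces a correction of type $(w,\ell-1)$. The construction respects AS and IHX in the forest, is invariant under $S_w$, and commutes with $S_k$.

The resulting map is onto $E_{w,\ell}$. To see this, take a marked diagram of type $(w,\ell)$ and erase the arcs of its carriers. If what remains is a forest, the diagram is, up to sign, the image of this forest. Otherwise what remains contains a cycle. This cycle avoids the carriers, whose vertices have become legs. We can then mark $w+1$ cycles, so the diagram vanishes in $E_{w,\ell}$.

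Summing over $w$ and $\ell$ gives the first inequality. The second follows because taking $S_k$-coinvariants is exact.
\end{proof}

\subsection{From forests to words}

\begin{definition}[Schemes]
A \emph{$k$-scheme} of size $n$ consists of an alphabet and of a word $u_a$ over this alphabet for each letter $a$, the words having total length $n$. The alphabet has $k$ \emph{named} letters and any number of \emph{anonymous} letters, each of which has one of two kinds. Every anonymous letter must either have a non-empty word or occur in some word. We denote by $s(n,k)$ the number of $k$-schemes of size $n$, up to renamings of the anonymous letters which preserve their kinds.
\end{definition}

\begin{lemma}\label{lem:words}
For all $k$, we have $a(n,k)\le s(n,k)$ and $\bar a(n,k)\le s(n,0)$.
\end{lemma}

\begin{proof}
Let $L$ be the free Lie algebra on all the colours. Every tree is obtained by giving some colour $a$ to the root of a Lie monomial. The space of forests is therefore a quotient of $\bigotimes_a\Sym(L)$, with one factor for each colour. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization identifies $\Sym(L)$ with the span of all words.

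So the space of forests is a quotient of the span of the families of words $(u_a)_a$. This quotient map commutes with permutations of the colours and sends total length to size. A colour $a$ occurs in the image of a family exactly when $u_a$ is non-empty or $a$ occurs in one of the words.

The families form a permutation basis, so the coinvariants in Proposition~\ref{prop:wheels} have dimension at most the number of orbits of families. For the first inequality, the circles are the named letters and the cycles are anonymous. For the second, circles and cycles are the two kinds of anonymous letters, and unused circles are discarded.
\end{proof}

\begin{proposition}\label{prop:schemes}
Uniformly in $k\ge0$,
\[s(n,k)\le e^{O(\sqrt n)}\sum_{w=0}^n\binom{n+k+w}{k+w}\,8^w\,\frac{(k+w)^n}{w!}.\]
\end{proposition}

\begin{proof}
Call an anonymous letter \emph{silent} if it occurs in no word, and let $w\le n$ be the number of other anonymous letters. We arrange the alphabet in a list. It begins with the silent letters, sorted by kind and then by the length of their words, followed by the named letters. We then read the words in the order of the list, and extend the list as follows.
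\begin{itemize}
\item When we read a letter which is not yet listed, we append it.
\item Suppose that all listed words have been read and some letters remain. Form the digraph on the remaining letters, with an arc $b\to a$ when $a$ occurs in $u_b$. Append a letter from a strongly connected component which has no incoming arc, and call this letter a \emph{starter}.
\end{itemize}
Let $u$ be the concatenation of the words in the order of the list.

The $w$ letters are now ordered in two ways: by the list, and by their first occurrences in $u$. The two orders clearly agree on non-starters. They also agree on starters. Indeed, a starter $a$ occurs in some word $u_b$, and $b$ was not listed when $a$ was chosen. Hence $b$ lies in the strongly connected component of $a$, and $u_b$ is read before the next starter is chosen. It follows that one order is determined by the other, once we know the positions of the starters in both. This leaves at most $4^w$ possibilities.

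The scheme is determined by this information together with the following data:
\begin{itemize}
\item the lengths of the words of the silent letters, which form two integer partitions ($e^{O(\sqrt n)}$ choices);
\item the lengths of the other $k+w$ words (at most $\binom{n+k+w}{k+w}$ choices);
\item the kinds of the $w$ letters ($2^w$ choices);
\item the word $u$ up to renaming these letters (at most $(k+w)^n/w!$ choices, since all $w$ letters occur in it).\qedhere
\end{itemize}
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{theo:bell} and~\ref{theo:ordered}]\

\noindent\textbf{Unnumbered components.} Take $k=0$ in Proposition~\ref{prop:schemes}. For $w\le n/\sqrt{\log n}$ we have $\binom{n+w}{w}8^w=e^{o(n)}$, so by \eqref{eq:bell} these terms contribute at most $B_ne^{o(n)}$. Each remaining term is at most
\[32^nn^n\exp\big(-(1-o(1))\,n\sqrt{\log n}\,\big),\]
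which is negligible. Hence $\bar a(n,k)\le B_ne^{o(n)}$ uniformly in $k$. Finally $\dim\cM_n\le\sum_{k\le n+1}\bar a(n,k)$.

\smallskip
\noindent\textbf{Numbered components.} Put $\lambda=n/k$, so that $\lambda\to\infty$ and $\lambda\le\log n$. We have $\binom{n+k+w}{k+w}\le(e(1+\lambda))^{k+w}$ and $k\log\lambda=o(n)$. With $\beta=w/k$, it is enough to show that
\[(1+\beta)^n\,\frac{(8e(1+\lambda))^w}{w!}\le e^{o(n)}\]
uniformly in $w$. This is clear for $\beta\le1/\log n$. Otherwise $w\ge n/(\log n)^2$, and for some $\eta=o(1)$ independent of $w$,
\[\frac{w!}{(8e(1+\lambda))^w}\ge n^{(1-\eta)w}\ge e^{(1-\eta)\beta n}.\]
We conclude because $\max_{\beta\ge0}\big(\log(1+\beta)-(1-\eta)\beta\big)=O(\eta^2)$.
\end{proof}

\section{Construction of invariants}\label{sec:lower}

\subsection{A ring of weight systems}

Fix an integer $m$. Let $\cT$ be the span of the trees with colours in $\{1,\dots,k\}$ modulo AS and IHX, where we also set to zero the trees of size greater than $m$ and those with a repeated colour. For $1\le d\le m$, its part of size $d$ has dimension
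\begin{equation}\label{eq:tau}
\tau_d=\binom k{d+1}(d-1)!=\frac{k(k-1)\cdots(k-d)}{d(d+1)}.
\end{equation}
Grafting never removes a colour or decreases the size. So the operators $D_{i,\xi}$ act on $\cT$, and they act as derivations on the space of forests $\cP=\Sym(\cT)$.

The graded dual of $\cP$ is the polynomial ring $\Sym(\cT^*)$. We choose a basis of $\cT$ made of trees, and take the dual basis as variables. Each variable has a size and a set of colours, so each monomial defines a hypergraph on the colours. The \emph{valence} of a colour is its degree in this hypergraph. We write $\ell_{ij}$ for the variable of size $1$ with colours $i$ and $j$.

\begin{definition}[The ring $\cI(k)$]
Let $\cI(k)\subset\Sym(\cT^*)$ be the space of polynomials which vanish, as linear forms on $\cP$, on the images of all the operators $D_{i,\xi}$. Its part of size $n$ is denoted by $\cI_n(k)$.
\end{definition}

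The space $\cI(k)$ is the common kernel of the transposed operators, which are derivations. It is therefore a ring. It is stable under $S_k$, and graded by the size, by the number of variables and by the valences. It contains each $\ell_{ij}$, since grafting increases the size.

\begin{lemma}\label{lem:weight}
The space $\cI_n(k)$ embeds, compatibly with $S_k$, in the space of homotopy weight systems on $\cA_n(k)$.
\end{lemma}

\begin{proof}
Following \cite{BNhom}, call a Jacobi diagram \emph{boring} if one of its components has a cycle or two legs of the same colour (or on the same circle). Then $\cP$ is the quotient of $\bigoplus_n\cB_n(k)$ by the boring diagrams and by those with a component of size greater than $m$.

Consider the image in $\cP$ of a link relation for the colour $i$. It is zero if the underlying diagram has a cycle. Otherwise the component of the special leg is a rooted tree $\xi$. The terms where the special leg is glued to its own component have a cycle. The other terms add up to $\pm D_{i,\xi}$ applied to the rest of the forest. By Theorem~\ref{theo:known}, the elements of $\cI_n(k)$ therefore define weight systems, and distinct elements define distinct weight systems.

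Joining two consecutive legs of a boring attached diagram, as in STU, gives a boring diagram. By induction on the number of legs, every boring attached diagram is thus the image under $\chi$ of a combination of boring coloured diagrams. This applies in particular to a chord diagram with a loop.
\end{proof}

There are far more link relations than forests, so subtracting the two numbers gives nothing. We divide generating functions instead. Let $p_{T,d}$ be the dimension of the part of size $d$ of $\Sym^T(\cT)$. Let $q_{T,d}$ be the dimension of the part of $\cI_d(k)$ of degree $T$ in the variables. Set
\[P_T(t)=\sum_dp_{T,d}\,t^d,\qquad Q_T(t)=\sum_dq_{T,d}\,t^d.\]

\begin{proposition}\label{prop:hilbert}
For $0<t<1$,
\[Q_T(t)\ \ge\ P_T(t)\prod_{d=1}^{m-1}(1-t^d)^{k^{d+1}}.\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commut}, the grafting operators span a graded Lie algebra $\mathfrak n$ of operators on $\Sym^T(\cT)$. Its part of degree $d\ge1$ has dimension at most $k^{d+1}$, and is zero for $d\ge m$. By the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of the enveloping algebra $U(\mathfrak n)$ is coefficientwise at most $\prod_{d<m}(1-t^d)^{-k^{d+1}}$.

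Let $N$ be a graded complement of $\mathfrak n\cdot\Sym^T(\cT)$ in $\Sym^T(\cT)$. By duality its Hilbert series is $Q_T$. Since $\mathfrak n$ increases the size, an induction on the size shows that $\Sym^T(\cT)=U(\mathfrak n)\cdot N$. The inequality follows.
\end{proof}

\subsection{Counting the invariants}

We apply Proposition~\ref{prop:hilbert} with trees that are large enough for their roots to be negligible, and numerous enough to outweigh the grafting operators. The last assertion below will be used to forget the numbering.

\begin{proposition}\label{prop:many}
Suppose that $n^{2/3}\le k=o(n)$. Put $\lambda=n/k$ and $m=\lceil(\log\lambda)^2\rceil$. Then $\cI_n(k)$ has a subspace of dimension at least $k^ne^{-o(n)}$ in which all monomials have the same valences $(v_1,\dots,v_k)$. Moreover, these valences can be chosen so that no value is taken more than $k\lambda^{-1/6}$ times.
\end{proposition}

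\begin{proof}
Throughout, $n$ is large. Note that $\lambda\to\infty$ and $\lambda\le n^{1/3}$.

\smallskip
\noindent\textbf{1. Choice of the parameters.} Put
\[\varepsilon=\lambda^{-1/4},\qquad x=\lambda^{1/(4m)},\qquad t=x/k,\qquad Z(s)=\sum_{d=1}^m\tau_ds^d.\]
By \eqref{eq:tau},
\begin{equation}\label{eq:top}
\tau_mt^m\ge\frac{kx^m}{4m^2}=\frac{k\lambda^{1/4}}{4m^2},\qquad\sum_{d\le m/2}\tau_dt^d\le k\lambda^{1/8}.
\end{equation}
Let $X$ be the random variable with $\mathbb P(X=d)=\tau_dt^d/Z(t)$. By \eqref{eq:top}, its mean $\mu$ lies between $m/3$ and $m$. We take
\[T=\lfloor(1-2\varepsilon)n/\mu\rfloor\le3n/m,\qquad Y=Z(t)^T/T!.\]

\noindent\textbf{2. Concentration of the size.} Comparing multisets with sequences gives $P_T(t)\ge Y$. We claim that, in the other direction,
\begin{equation}\label{eq:upperP}
P_T(s)\le\frac{Z(s)^T}{T!}\,e^{O(\lambda^2+\log n)}\qquad(0<s\le1).
\end{equation}
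Indeed, $P_T(s)\le u^{-T}\prod_d(1-us^d)^{-\tau_d}$ with $u=T/Z(s)$. Since $Z(s)\ge\binom k2s$, we have $us^d\le T/\binom k2\le1/2$. The logarithm of the product is then at most
\[uZ(s)+u^2sZ(s)\le T+T^2\big/\tbinom k2=T+O(\lambda^2),\]
and Stirling's formula gives \eqref{eq:upperP}.

Let $W=[(1-3\varepsilon)n,(1-\varepsilon)n]$. Every $d\notin W$ satisfies $|d-\mu T|\ge\varepsilon n/2$. As $1\le X\le m$, Hoeffding's lemma gives
\[Z(te^\theta)\le Z(t)\exp(\theta\mu+\theta^2m^2/8).\]
We apply \eqref{eq:upperP} at $s=te^{\theta}$ with $\theta=\pm\varepsilon/m$, and obtain
\begin{align}
\sum_{d\notin W}p_{T,d}\,t^d&\le Y\exp\Big(-\frac{\varepsilon^2n}{2m}+\frac{\varepsilon^2T}{8}+O(\lambda^2+\log n)\Big)\notag\\
&\le Y\exp\Big(-\frac{n\lambda^{-1/2}}{9m}\Big).\label{eq:tail}
\end{align}

\noindent\textbf{3. Invariants of size close to $n$.} Since $t\le1/2$, Proposition~\ref{prop:hilbert} gives
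\[Q_T(t)\ge Y\exp\Big(-2k\sum_{d<m}x^d\Big)\ge Y\exp\big(-2mn\lambda^{-3/4}\big).\]
This is much larger than \eqref{eq:tail}, because $m^2\lambda^{-1/4}\to0$. As $q_{T,d}\le p_{T,d}$, there is some $d\in W$ with $q_{T,d}\,t^d\ge Ye^{-o(n)}$. Necessarily $d\le mT$, so by \eqref{eq:top},
\[q_{T,d}\ge k^d\,x^{mT-d}\Big(\frac{k}{4m^2T}\Big)^Te^{-o(n)}\ge k^de^{-o(n)}.\]
In the last step we used $T\log(4m^2T/k)\le(3n/m)\log(12m\lambda)=o(n)$.

\smallskip
\noindent\textbf{4. Adjusting the size and the valences.} Fix a monomial order. Choose $q_{T,d}$ elements of $\cI_d(k)$ of degree $T$, each homogeneous for the valences, with distinct leading monomials. Let $f$ be one of them. Put $j=n-d$, so that $\varepsilon n\le j\le3\varepsilon n$, and let $\nu$ be a product of $j$ variables $\ell_{ab}$ chosen independently and uniformly. Then $f\nu\in\cI_n(k)$.

Fix two colours. The difference of their valences in $\nu$ is a sum of $R$ independent signs, where $R$ is binomial with $j$ trials and success probability at least $3/k$. The probability that they have the same valence in $f\nu$ is thus at most
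\[\mathbb E\,(R+1)^{-1/2}\le\big(\mathbb E\,(R+1)^{-1}\big)^{1/2}\le\Big(\frac k{3j}\Big)^{1/2}\le\lambda^{-3/8}.\]
By Markov's inequality, with probability at least $1/2$ there are at most $k^2\lambda^{-3/8}$ pairs of colours with equal valences. In that case no value is taken more than $1+2k\lambda^{-3/16}\le k\lambda^{-1/6}$ times, and we say that $\nu$ is \emph{good} for $f$. The number of distinct good monomials is at least
\[\frac{1}{2\,j!}\binom k2^j\ge\frac12\,k^j(9\lambda)^{-3\varepsilon n}=k^je^{-o(n)}.\]

The leading monomial of $f\nu$ is the product of $\nu$ and the leading monomial of $f$. A given monomial has at most $2^{T+j}=e^{o(n)}$ such factorizations. So the products $f\nu$ with $\nu$ good have at least $k^ne^{-o(n)}$ distinct leading monomials. The valences add up to at most $2n$, so there are at most $\binom{2n+k}k=e^{o(n)}$ possible valence vectors. We keep the most frequent one.
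\end{proof}

Together with Lemma~\ref{lem:weight}, this completes the proof of Theorem~\ref{theo:ordered}.

\subsection{Forgetting the numbering}

A large representation of $S_k$ need not have any invariant vector, so we cannot simply divide by $k!$. Instead we record the numbering in a product of variables $\ell_{ab}$. Each additional chord costs a factor of about $k$, so this product must have size $(1+o(1))k$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{theo:bell}]
Put
\[k=\Big\lfloor\frac n{\log n}\Big\rfloor,\qquad g=\Big\lceil\frac{2k}{(\log n)^{1/6}}\Big\rceil,\qquad n_0=n-k-3g.\]
Let $V\subset\cI_{n_0}(k)$ be the subspace given by Proposition~\ref{prop:many}, with valences $(v_1,\dots,v_k)$. Since $k\log k=n+o(n)$ and $g\log k=o(n)$, Equation~\eqref{eq:bell} gives
\[\dim V\ge k^{n_0}e^{-o(n)}=B_ne^{-o(n)}.\]
No valence is taken more than $g$ times. We can therefore choose $c(i)\in\{1,\dots,g\}$ such that the pair $(c(i),v_i)$ determines $i$.

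\smallskip
\noindent\textbf{1. The tag.} Add new colours $y_1,\dots,y_g$ and $z$, and let $K=k+g+1$. The trees containing a new colour span a subspace which is stable under grafting. This subspace also contains the image of every $D_{i,\xi}$ which involves a new colour, for $\xi$ a Lie monomial. Hence $\cI(k)\subset\cI(K)$, with the same value of $m$. Define
\[\kappa=\ell_{zy_1}^{\,r}\ \prod_{b=2}^g\ell_{zy_b}\,\ell_{y_{b-1}y_b}\ \prod_{i=1}^k\ell_{i\,y_{c(i)}},\]
where $r\ge2$ is chosen so that the valence $g-1+r$ of $z$ differs from every $v_i+1$. At most $2n/g$ of the numbers $v_i+1$ are at least $g$, so we can take $r\le2+2n/g\le g$. Then $\kappa$ has size at most $k+3g$.

The $v_i$ have sum at most $2n$, so they take at most $2\sqrt n+1$ distinct values. Each $y_b$ is thus adjacent to at most $2\sqrt n+1$ old colours, and its valence is smaller than that of $z$.

\smallskip
\noindent\textbf{2. Symmetrization.} Let $\mathcal H$ be the set of hypergraphs of the monomials $\kappa\nu$, where $\nu$ involves only old colours and has valences $(v_1,\dots,v_k)$. Suppose that $\sigma\in S_K$ sends a member of $\mathcal H$ to a member of $\mathcal H$.
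\begin{itemize}
\item It fixes $z$, which is recognized by its valence.
\item It fixes every $y_b$. Indeed, these colours are the neighbours of $z$, they form a path, and only the end $y_1$ is joined to $z$ by a multiple edge.
\item It fixes every old colour $i$, since it preserves $c(i)$ and $v_i$.
\end{itemize}
So $\sigma$ is the identity. Consequently, for $f\in V$, the part of $\sum_{\sigma\in S_K}\sigma(\kappa f)$ whose hypergraphs lie in $\mathcal H$ is exactly $\kappa f$. The map $f\mapsto\sum_\sigma\sigma(\kappa f)$ is therefore injective.

\smallskip
\noindent\textbf{3. Conclusion.} We multiply by a power of $\sum_{a<b}\ell_{ab}$ to reach size $n$. This is injective, since we work in a polynomial ring. We obtain an $S_K$-invariant subspace of $\cI_n(K)$ of dimension $\dim V$, and Lemma~\ref{lem:weight} gives $\bar h(n,K)\ge B_ne^{-o(n)}$.

Finally, every hypergraph occurring in this subspace is connected. By STU, the map $\chi$ sends a forest with a connected hypergraph to a combination of connected chord diagrams. Our weight systems thus remain linearly independent when restricted to maps, and $\dim\cM_n\ge B_ne^{-o(n)}$.
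\end{proof}

\section{An application to quantum invariants}\label{sec:lie}

Let $\fg$ be a Lie algebra with an invariant metric, and let $V_1,\dots,V_k$ be finite-dimensional representations. The associated weight system places the Casimir tensor on each chord and takes the trace in $V_i$ around the $i$th circle. On a coloured Jacobi diagram, it contracts the structure constants with the invariant polynomials $X\mapsto\tr_{V_i}X^r$ \cite{BN,CDM}.

Weight systems of all sizes form a commutative graded algebra for the product
\[(W*W')(D)=\sum_AW(D_A)\,W'(D\setminus D_A),\]
where $D_A$ is the subdiagram formed by a subset $A$ of the chords. The weight system of a direct sum of Lie algebras, acting on tensor products, is the product of the weight systems of the summands.

The \emph{support} of a diagram is the set of circles which meet a chord. We write $W^{d,S}$ for the weight system which agrees with $W$ on diagrams of size $d$ and support $S$, and vanishes elsewhere.

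\begin{lemma}\label{lem:simple}
Let $W$ range over the weight systems of all simple Lie algebras, and let $d\ge1$. The forms $W^{d,S}$ vanish if $|S|>d$. Otherwise they span a space of dimension at most $C_0^d$, where $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
If $|S|>d$, some circle carries exactly one endpoint. The weight is then zero, because $\fg=[\fg,\fg]$ acts by traceless matrices.

Assume $|S|\le d$. Rescaling the metric only rescales $W^{d,S}$. For a given $\fg$, the form $W^{d,S}$ is a linear combination of contractions with families of invariant polynomials, one for each colour in $S$, of total degree at most $2d$. The ring of invariant polynomials has at most two generators in each degree. The number of families of monomials in these generators is thus at most
\[2^{2d}\prod_{i\ge1}(1-2^{-i})^{-2|S|}=e^{O(d)}.\]
This deals with the $O(d)$ algebras which are exceptional or have rank at most $2d$.

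For a classical algebra of larger rank, the invariants of degree at most $2d$ are polynomials in the traces of powers of $X$ in the defining representation, of dimension $N$. Fix one of the classical series and a family of monomials in these traces, and take the trace form as the metric. By the usual matrix formulas for the Casimir tensor \cite{BN,CDM}, the contraction is a Laurent polynomial in $N$ with exponents $O(d)$, whose coefficients are linear forms independent of $N$. So all ranks together contribute $O(d)$ dimensions for each family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lie}]
Traces are additive on composition factors, so we may assume that the representations are irreducible. The weight system is then a product of weight systems of simple algebras and of one-dimensional algebras. The latter are exponentials of forms of size $1$. By Lemma~\ref{lem:simple}, all these products lie in a commutative algebra with $G_d$ generators of size $d$, where
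\[G_1\le k^2,\qquad G_d\le C_0^d\sum_{s\le d}\binom ks\quad(d\ge2).\]
Put $\lambda=n/k\le\log n$ and $t=\lambda/(C_0k)$. For large $n$ we have $C_0t\le1/2$, so
\[\sum_dG_dt^d\le k^2t+2\sum_{s\ge0}\frac{(C_0kt)^s}{s!}\le n+2e^\lambda\le3n.\]
The part of size $n$ of this algebra therefore has dimension at most
\[t^{-n}\prod_d(1-t^d)^{-G_d}\le\Big(\frac{e^6C_0k^2}{n}\Big)^n.\qedhere\]
\end{proof}

\section{Conclusion}

The four-term relation reduces the number of maps with $n$ edges by a factor $(2\log n)^ne^{o(n)}$, leaving as many dimensions as there are set partitions, up to a subexponential factor. The two halves of the proof explain this in the same way. A diagram behaves like a word of length $n$ whose letters are the components of the link. Cycles in the diagram only add anonymous letters, and the link relations only remove a subexponential factor.

Proposition~\ref{prop:many} holds well below the threshold $k=n/\log n$, whereas our upper bound ceases to match it there. This suggests the following question.

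\begin{question}
How slowly can $k$ grow with $n$ while $v(n,k)=k^ne^{o(n)}$ remains true?
\end{question}

Since $v(n,1)\le v(n,k)$, every such range of $k$ gives an upper bound for knots. Our lower bound also leaves a combinatorial problem, because it proves that the invariants exist without exhibiting them.

\begin{question}
Is there an explicit family of $B_ne^{-o(n)}$ maps with $n$ edges which are linearly independent in $\cM_n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan. On the Vassiliev knot invariants. \emph{Topology}, 34:423--472, 1995.

\bibitem{BNhom} D. Bar-Natan. Vassiliev homotopy string link invariants. \emph{J. Knot Theory Ramifications}, 4:13--32, 1995.

\bibitem{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky, and D. Thurston. The \AA rhus integral of rational homology 3-spheres II: Invariance and universality. \emph{Selecta Math.}, 8:341--371, 2002.

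\bibitem{BR} B. Bollob\'as and O. Riordan. Linearized chord diagrams and an upper bound for Vassiliev invariants. \emph{J. Knot Theory Ramifications}, 9:847--853, 2000.

\bibitem{deBruijn} N. G. de Bruijn. \emph{Asymptotic Methods in Analysis}. North-Holland, 1958.

\bibitem{CD} S. Chmutov and S. Duzhin. An upper bound for the number of Vassiliev knot invariants. \emph{J. Knot Theory Ramifications}, 3:141--151, 1994.

\bibitem{CDM} S. Chmutov, S. Duzhin, and J. Mostovoy. \emph{Introduction to Vassiliev Knot Invariants}. Cambridge University Press, 2012.

\bibitem{CYZ} J. Courtiel, K. Yeats, and N. Zeilberger. Connected chord diagrams and bridgeless maps. arXiv:1611.04611.

\bibitem{Dasbach} O. Dasbach. On the combinatorial structure of primitive Vassiliev invariants III: A lower bound. \emph{Commun. Contemp. Math.}, 2:579--590, 2000.

\bibitem{HL} N. Habegger and X.-S. Lin. The classification of links up to link-homotopy. \emph{J. Amer. Math. Soc.}, 3:389--419, 1990.

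\bibitem{Kneissler} J. Kneissler. The number of primitive Vassiliev invariants up to degree 12. arXiv:q-alg/9706022.

\bibitem{Kontsevich} M. Kontsevich. Vassiliev's knot invariants. \emph{Adv. Soviet Math.}, 16(2):137--150, 1993.

\bibitem{LZ} S. Lando and V. Zhukov. Delta-matroids and Vassiliev invariants. \emph{Mosc. Math. J.}, 17:741--755, 2017.

\bibitem{Lieberum} J. Lieberum. The number of independent Vassiliev invariants in the Homfly and Kauffman polynomials. \emph{Doc. Math.}, 5:275--299, 2000.

\bibitem{MT} B. Mellor and D. Thurston. On the existence of finite type link homotopy invariants. \emph{J. Knot Theory Ramifications}, 10:1025--1039, 2001.

\bibitem{Ng} K. Y. Ng. Groups of ribbon knots. \emph{Topology}, 37:441--458, 1998.

\bibitem{Stoimenow} A. Stoimenow. Enumeration of chord diagrams and an upper bound for Vassiliev invariants. \emph{J. Knot Theory Ramifications}, 7:93--114, 1998.

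\bibitem{Vogel} P. Vogel. Algebraic structures on modules of diagrams. \emph{J. Pure Appl. Algebra}, 215:1292--1339, 2011.

\bibitem{Zagier} D. Zagier. Vassiliev invariants and a strange identity related to the Dedekind eta-function. \emph{Topology}, 40:945--960, 2001.

\end{thebibliography}

\end{document}
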